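\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{xspace}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\msec}{\textsc{MSEC}\xspace}
\newcommand{\msc}{\textsc{MSC}\xspace}
\newcommand{\dm}{\textsc{Data Migration}\xspace}
\newcommand{\bps}{\textsc{Biprocessor Scheduling}\xspace}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}

\begin{document}
\title{Approximate Minimum Sum Edge Colorings, Data Migration and Open Shop Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Min. Sum Edge Coloring, Data Migration and Open Shops}
\institute{}
\maketitle

\begin{abstract}
We give a randomized $(1+\ln 2)\approx 1.693$ approximation for minimum sum edge
coloring of weighted multigraphs, improving on the ratio $1.8298$ of
Halld\'orsson, Kortsarz and Sviridenko [2011]. We also improve the ratios of three
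related non-preemptive problems: from $4.96$ to $4.6$ for data migration and open
shop scheduling with total weighted completion time, from $2.617$ to $1+\sqrt2$
for data migration with unit lengths, and from $7.682$ to $5.83$ for biprocessor
jobs of arbitrary length.
\end{abstract}

\section{Introduction}

We study min-sum scheduling problems in which each task occupies two specified
resources at once.
\begin{definition}
We are given a loopless multigraph $G=(V,E)$ with integer lengths $p_e\geq 1$. A
\emph{schedule} gives each edge an interval $[S_e,C_e)$ of length $p_e$, with
$S_e\geq0$, so that edges with a common endpoint get disjoint intervals. In \bps,
edges have weights $w_e\geq 0$ and we minimize $\sum_e w_e\cdot C_e$. In \dm,
vertices have weights $w_v\geq0$ and we minimize $\sum_v w_v\cdot C_v$, where
$C_v=\max_{e\in\delta(v)}C_e$.
\end{definition}
Here $\delta(v)$ is the set of edges at $v$, which we assume is nonempty. Parallel
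edges are listed individually in the input. In the variants with \emph{release
times}, each edge has an integer $r_e\geq0$ and we require $S_e\geq r_e$.

With unit lengths, \bps is weighted \textsc{Minimum Sum Edge Coloring} (\msec). \dm
contains the non-preemptive open shop problem $O||\sum w_jC_j$: take the bipartite
graph of jobs and machines, with one edge per operation and weight zero on the
machines. Both \msec and the open shop problem are \textsc{APX-hard}
\cite{Marx,HSW}.

Greedy coloring is a 2-approximation for \msec \cite{BBHST}. Halld\'orsson,
Kortsarz and Sviridenko \cite{HKSv} lowered this to $1.8298$ with a configuration
LP. In bipartite graphs, the known ratios are $1.796$ with weights \cite{HKS} and
$\sqrt2$ without \cite{GM}. For arbitrary lengths, Gandhi et al.\ \cite{GHKS08}
obtained $7.682$.

For \dm with unit lengths, Kim's 3-approximation \cite{Kim} was improved to $2.618$
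by Mestre \cite{Mestre} and recently to $2.617$ by Rohwedder and Schnaars
\cite{RS}. For arbitrary lengths, Kim gave a 9-approximation, and Queyranne and
Sviridenko \cite{QS} gave a $5.83$-approximation for open shops. The best previous
ratio for both problems is $4.96$, due to Gandhi et al.\ \cite{GHKS06,GHKS13}.
Table~\ref{table:results} collects these bounds; see \cite{LLM,RS} for recent
overviews.

\begin{table}
\centering
\def\arraystretch{1.4}
\caption{Approximation ratios for scheduling the edges of a multigraph. The first
two new bounds hold in expectation; the other three are deterministic.}
\label{table:results}
\begin{tabular}{|l|c|c|}
\hline
 & previous & this paper\\ \hline
\msec & $1.8298$ \cite{HKSv} & $\mathbf{1+\ln 2<1.694}$\\ \hline
\bps & $7.682$ \cite{GHKS08} & $\mathbf{3+2\sqrt2+\epsilon<5.83}$\\ \hline
\dm, unit lengths & $2.617$ \cite{RS} & $\mathbf{1+\sqrt2<2.415}$\\ \hline
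\dm, open shop & $4.96$ \cite{GHKS13} & $\mathbf{4.6}$\\ \hline
\quad with release times & $4.96$ \cite{GHKS13} & $\mathbf{4.66}$\\ \hline
\end{tabular}
\end{table}

All algorithms in this paper run in polynomial time. For a randomized algorithm,
the ratio refers to the expected cost. Our first result is the following.

\begin{theorem}\label{thm:msec}
There is a randomized $(1+\ln2)$-approximation for weighted \msec in multigraphs.
\end{theorem}

We prove it in a more general setting.
\begin{definition}
In weighted \textsc{Minimum Sum Coloring} (\msc), we are given a graph $H$ with
node weights $w_v\geq0$, and we seek a proper coloring $\phi$ by positive integers
that minimizes $\sum_v w_v\cdot\phi(v)$. The graph is \emph{$(k+1)$-claw-free} if no
node has $k+1$ pairwise nonadjacent neighbors.
\end{definition}

\begin{theorem}\label{thm:claw}
Let $k$ be a constant and let $1\leq\gamma\leq k$ be rational. If the maximum-weight
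stable set problem has a $\gamma$-approximation in a class of $(k+1)$-claw-free
graphs, then weighted \msc has a randomized
$\gamma\cdot(1+\ln(k/\gamma))$-approximation in that class.
\end{theorem}

Line graphs of multigraphs are 3-claw-free and their stable sets are matchings, so
Theorem~\ref{thm:msec} is the case $k=2$, $\gamma=1$ \cite{Edmonds}. The ratio
$1+\ln 2$ extends to all 3-claw-free graphs by \cite{Minty,NT}. For larger $k$,
Berman's algorithm \cite{Berman} has $\gamma=(k+1)/2+\epsilon$. The resulting ratio
is at most $0.85\cdot(k+1)$, and it is always below the ratio $k$ of greedy coloring
(see \cite{BIYZ}).

Next we turn to vertex completion times.

\begin{theorem}\label{thm:unit}
There is a deterministic $(1+\sqrt2)$-approximation for \dm with unit lengths.
\end{theorem}

\begin{theorem}\label{thm:dm}
There is a deterministic $4.6$-approximation for \dm, and hence for
$O||\sum w_jC_j$. With release times, and hence for $O|r_j|\sum w_jC_j$, there is a
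deterministic $4.66$-approximation.
\end{theorem}

The scheduling rule behind Theorem~\ref{thm:dm} also applies to edge completion
times, with a different analysis.

\begin{theorem}\label{thm:bps}
For any constant $\epsilon>0$, there is a randomized
$(3+2\sqrt2+\epsilon)$-approximation for \bps, even with release times.
\end{theorem}

\noindent
{\bf Organization}\\
After an overview of the techniques, Section~\ref{sec:msc} proves
Theorem~\ref{thm:claw}, and with it Theorem~\ref{thm:msec}. Section~\ref{sec:dm}
proves Theorems~\ref{thm:unit} and~\ref{thm:dm}, and Section~\ref{sec:bps} proves
Theorem~\ref{thm:bps}.

\subsection{Our Techniques}

Each of our algorithms rounds a time-indexed LP.

\medskip\noindent
{\bf Interleaving Sampled and Greedy Colors}\\
We use the configuration LP of \cite{HKSv}, where randomized rounding is also
combined with greedy coloring. We sample configurations independently for different
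times and concatenate them. This was done for latency problems in \cite{CS,PS} and
for \msc, with an approximate oracle, by DeHaan and Friggstad \cite{DF}.

Sampling at rate $\ln2$ misses each edge with probability at most $1/2$. That
cancels the factor 2 that greedy coloring loses on the missed edges. The same
balance drives the round-and-approximate method of Bansal, Caprara and Sviridenko
\cite{BCS} for covering problems. With a sum objective, however, the missed edges
cannot wait until the sampling is over. We color them greedily in a random order
drawn from the LP and place one greedy color after every round of sampling. The
analysis shows that all correlations between the two parts are in our favor.

\medskip\noindent
{\bf Vertex Loads and $\alpha$-Points}\\
For \dm we use $\alpha$-points \cite{HSSW} stretched by $1/\alpha$, as in
\cite{QSpre,IMPP}. An edge at $v$ is delayed by the other edges at $v$ and by the
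edges at its other endpoint. Our LP forbids any fraction of $v$ from completing
before the total length of $\delta(v)$. As a result, the two delays cannot both be
at their worst relative to the LP value. Li \cite{Li} exploits a trade-off of this
kind for precedence-constrained scheduling.

\medskip\noindent
{\bf Idle Clocks}\\
Without preemption, a long edge of low priority can block urgent ones. A known
remedy is to make each edge wait before it may start \cite{HKS,Kim,GHKS06}. In our
version, an edge may start once both endpoints have been idle for long enough. For
\dm we take the best schedule from two families of waiting times. One is linear in
the $\alpha$-points. The other first rounds them to a geometric sequence with a
random offset, as in \cite{CPSSSW,HKS,DF}.

For \bps we draw the waiting times independently from the LP. The delays at the two
endpoints of an edge then feed into each other. We bound them by the least fixed
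point of a random monotone map, and estimate its expectation by deleting one edge at
a time.

\section{An LP-Based Algorithm for Sum Coloring Claw-Free Graphs}\label{sec:msc}

In this section $H$ is a $(k+1)$-claw-free graph with $n$ nodes, $N(v)$ is the set
of neighbors of $v$, and $\mathcal I$ is the family of stable sets, including
$\emptyset$. We allow the algorithm to sample with real probabilities. Finite
precision changes the ratio by an arbitrarily small amount.

\subsection{The Configuration LP}

The variable $x_{v,t}$ indicates that $v$ gets color $t\in\{1,\dots,n\}$, and
$z_{I,t}$ indicates that $I$ is the $t$-th color class.
\begin{alignat}{3}
\text{\bf minimize:}&\quad&\sum_v\sum_t w_v\cdot t\cdot x_{v,t}&&&
  \tag{{\bf LP-MSC}}\label{lp:msc}\\
\text{\bf subject to:}&&\sum_t x_{v,t}&=1&\quad&\forall~v\label{assign}\\
&&\sum_{I\in\mathcal I}z_{I,t}&=1&&\forall~t\notag\\
&&\sum_{I\in\mathcal I:v\in I}z_{I,t}&=x_{v,t}&&\forall~v,t\notag\\
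&&x,z&\geq0\notag
\end{alignat}
An optimal coloring gives a feasible solution of cost $OPT$. Write
$m_v=\sum_t t\cdot x_{v,t}$. A stable set contains at most $k$ neighbors of $v$, and
none if it contains $v$. So every feasible solution satisfies
\begin{equation}\label{claw}
\sum_{u\in N(v)}x_{u,t}\leq k\cdot(1-x_{v,t})\qquad\forall~v,t.
\end{equation}

The next lemma follows the decomposition method of Carr and Vempala \cite{CV}. We
include a proof because we need to retain \eqref{claw}. A distribution on
$\mathcal I$ \emph{has marginals $y$} if it includes each $v$ with probability $y_v$.

\begin{lemma}\label{lem:solve}
Given a $\gamma$-approximation for maximum-weight stable set, we can find in
polynomial time a vector $x\geq0$ satisfying \eqref{assign}, \eqref{claw} and
$\sum_v w_v\cdot m_v\leq OPT$. We also obtain, for each $t$, an efficiently samplable
distribution on $\mathcal I$ with marginals $x_{\cdot,t}/\gamma$.
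\end{lemma}
\begin{proof}
We first describe a subroutine. Given a rational vector $y\geq0$, it returns either
a distribution with marginals $y/\gamma$, or an inequality that holds for all stable
sets and is violated by $y$. Run the ellipsoid method \cite{GLS} on the following
system in variables $(\theta,b)$:
\[\theta\geq0,\qquad\theta\cdot y\geq\gamma b+1,\qquad
\theta(I)\leq b\quad\forall~I\in\mathcal I.\]
At a point satisfying the first two constraints, run the approximation algorithm
with weights $\theta$. If it finds a set of weight more than $b$, we have a violated
constraint. Otherwise every stable set has weight at most $\gamma b<\theta\cdot y$,
and the subroutine stops with this inequality.

If it never stops this way, the ellipsoid method finds a family
$\mathcal J\subseteq\mathcal I$ of polynomial size for which the system is already
infeasible. We may assume $\emptyset\in\mathcal J$. Some convex combination of
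$\mathcal J$ dominates $y/\gamma$, since otherwise a suitably scaled separating
hyperplane would solve that system. We find the combination by linear programming.
Deleting nodes from the sampled set with suitable probabilities makes the marginals
exact.

Now scale $w$ to be integral. For an integer $B$, let $Q_B$ be the projection onto
$x$ of the solutions to \eqref{lp:msc} of cost at most $B$. Run the ellipsoid method
on $Q_B$. At a point $x$, check nonnegativity, \eqref{assign}, \eqref{claw} and the
cost bound, and then call the subroutine on each $x_{\cdot,t}$. Any violated
inequality we find is valid for $Q_B$. If we find none, we accept $x$. When
$B\geq OPT$, the polytope $Q_B$ is nonempty, so some point must be accepted. Binary
search on $B$ therefore yields an accepted point of cost at most $OPT$. \qed
\end{proof}

For such an $x$, let each node $v$ independently draw a real number $\tau_v$ that has
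density $x_{v,t}$ on $(t-1,t]$. Write $u\prec v$ if $\tau_u<\tau_v$.

\begin{lemma}\label{lem:order}
For every $v$, we have $\Ex\,|\{u\in N(v):u\prec v\}|\leq k\cdot(m_v-1)$.
\end{lemma}
\begin{proof}
Let $\Phi_u$ be the distribution function of $\tau_u$. Integrating \eqref{claw} gives
$\sum_{u\in N(v)}\Phi_u(s)\leq k\cdot(s-\Phi_v(s))$ for $0\leq s\leq n$. Substitute
$s=\tau_v$ and take expectations. We have $\Ex[\tau_v]=m_v-\frac12$, and
$\Ex[\Phi_v(\tau_v)]=\frac12$ because $\Phi_v$ is continuous. \qed
\end{proof}

\subsection{The Rounding Algorithm and Analysis}

The rounding step takes three inputs:
\begin{itemize}
\item distributions $\mathcal D_1,\dots,\mathcal D_T$ on $\mathcal I$, where
$T\geq n$, whose marginals $y_{v,t}$ satisfy $\sum_t y_{v,t}=1$ for every $v$;
\item a random total order $\prec$ of the nodes;
\item a parameter $\kappa\geq1$.
\end{itemize}
Its own random choices are independent of each other and of $\prec$.

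\begin{algorithm}[H]
\caption{Interleave($\mathcal D_1,\dots,\mathcal D_T,\prec,\kappa$)}\label{alg:inter}
\begin{algorithmic}
\State $\lambda\gets\ln\kappa$ and $q\gets\max\{1,\lceil\lambda\rceil\}$
\For{each round $t=1,\dots,T$ and each of $q$ trials in that round}
\State with probability $\lambda/q$, make the trial \emph{active} and sample a set
from $\mathcal D_t$
\EndFor
\State let $R$ be the set of nodes that lie in no sampled set
\State color $H[R]$ by first-fit in the order $\prec$, with classes $R_1,\dots,R_T$
\State list the sets of round 1, then $R_1$, the sets of round 2, then $R_2$, and so on
\State let $\phi(v)$ be the position of the first set in the list that contains $v$
\end{algorithmic}
\end{algorithm}

Empty sets also take up a position. Every set in the list is stable, so $\phi$ is a
proper coloring.

\begin{lemma}\label{lem:round}
Let $v$ be a node and let $c_v$ be a number such that
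\[\sum_t t\cdot y_{v,t}\leq c_v\qquad\text{and}\qquad
\Ex\,|\{u\in N(v):u\prec v\}|\leq\kappa\cdot(c_v-1).\]
Then Algorithm~\ref{alg:inter} has $\Ex[\phi(v)]\leq(1+\ln\kappa)\cdot c_v$.
\end{lemma}
\begin{proof}
Number the trials in order, and let $t_i$ be the round of trial $i$. A trial
\emph{hits} a node $u$ if it is active and its set contains $u$. For trial $i$ this
has probability $h_{u,i}=\lambda y_{u,t_i}/q$, so $\sum_i h_{u,i}=\lambda$. We prove
the bound conditioned on $v\notin R$ and conditioned on $v\in R$, ignoring any
event of probability zero.

In both cases we use the following observation. If we condition on some trials
missing $v$, the trials remain independent. Moreover, each of the conditioned trials
is active with probability
\begin{equation}\label{active}
\frac{\lambda/q-h_{v,i}}{1-h_{v,i}}\leq\frac\lambda q.
\end{equation}

\emph{Case $v\notin R$.}
Suppose trial $i$ is the first to hit $v$. It is preceded by $t_i-1$ greedy classes
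and by fewer than $qt_i$ trials. By \eqref{active}, the conditional expectation of
$\phi(v)$ is at most $1+(t_i-1)+\lambda t_i=(1+\lambda)\cdot t_i$.

Trial $i$ is the first to hit $v$ with probability $h_{v,i}\cdot s_i$, where
$s_i=\prod_{j<i}(1-h_{v,j})$. The sequence $s_i$ is nonincreasing and the sequence
$t_i$ is nondecreasing. Chebyshev's sum inequality with weights $h_{v,i}/\lambda$
gives
\[\sum_i h_{v,i}s_it_i\leq\Big(\sum_i h_{v,i}s_i\Big)\cdot
\Big(\sum_i\frac{h_{v,i}}\lambda\, t_i\Big)\leq\Prb[v\notin R]\cdot c_v.\]
Hence $\Ex[\phi(v)\mid v\notin R]\leq(1+\lambda)\cdot c_v$.

\emph{Case $v\in R$.}
All probabilities and expectations below are conditioned on $v\in R$. Let
$u\in N(v)$. No stable set contains both $u$ and $v$, so trial $i$ now hits $u$ with
probability $h_{u,i}/(1-h_{v,i})\geq h_{u,i}$. Thus
\[\Prb[u\in R]\leq\prod_i(1-h_{u,i})\leq e^{-\lambda}=1/\kappa.\]
Let $Z=1+|\{u\in N(v)\cap R:u\prec v\}|$. Since $\prec$ is independent of the trials,
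$\Ex[Z]\leq c_v$. First-fit puts $v$ in one of $R_1,\dots,R_Z$, so
\[\phi(v)\leq Z+\sum_i\mathbf 1[\text{$i$ is active and }Z\geq t_i].\]

Making trial $i$ inactive, with everything else fixed, can only enlarge $R$ and
increase $Z$. By independence, the event $Z\geq t_i$ is therefore no more likely when
$i$ is active than when it is inactive. Together with \eqref{active}, this gives
\[\Prb[\text{$i$ is active and }Z\geq t_i]\leq\frac\lambda q\cdot\Prb[Z\geq t_i].\]
Each round has $q$ trials, so summing over $i$ yields
\[\Ex[\phi(v)]\leq\Ex[Z]+\lambda\sum_{t\geq1}\Prb[Z\geq t]
=(1+\lambda)\cdot\Ex[Z]\leq(1+\lambda)\cdot c_v,\]
as required. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:claw}]
Take $x$ from Lemma~\ref{lem:solve}, with $\tau_v$ and $\prec$ as in
Lemma~\ref{lem:order}. Let $T=\lceil\gamma n\rceil$. To sample from $\mathcal D_s$,
choose $\xi$ uniformly in $((s-1)/\gamma,s/\gamma]$ and draw a stable set with
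marginals $x_{\cdot,\lceil\xi\rceil}/\gamma$. If $\xi>n$, take $\emptyset$ instead.
The marginals of $\mathcal D_s$ are $y_{v,s}=\Prb[\lceil\gamma\tau_v\rceil=s]$, and
they sum to 1 over $s$.

We check the hypotheses of Lemma~\ref{lem:round} for $c_v=\gamma m_v$ and
$\kappa=k/\gamma$. Given $\lceil\tau_v\rceil=t$, the number $\gamma\tau_v$ is uniform
on $(\gamma t-\gamma,\gamma t]$. On $(\gamma t-1,\gamma t]$ its ceiling has mean
exactly $\gamma t$. On the rest of the interval its ceiling is at most $\gamma t$.
Hence $\sum_s s\cdot y_{v,s}\leq\gamma m_v$. The second hypothesis follows from
Lemma~\ref{lem:order}, because $k\cdot(m_v-1)=\kappa\cdot(c_v-\gamma)\leq
\kappa\cdot(c_v-1)$.

So $\Ex[\phi(v)]\leq\gamma\cdot(1+\ln(k/\gamma))\cdot m_v$ for every $v$. Multiplying
by $w_v$ and summing proves the theorem. \qed
\end{proof}

\section{Data Migration and Open Shop Scheduling}\label{sec:dm}

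\subsection{The Time-Indexed LP}

Let $\ell_v=\sum_{e\in\delta(v)}p_e$ and $r_v=\max_{e\in\delta(v)}r_e$, where $r_e=0$
if there are no release times. Some optimal schedule has integer starting times and
ends by $T=\max_e r_e+\sum_e p_e$.

We use a grid $\mathcal T$ of times. For Theorem~\ref{thm:unit} it is
$\{1,\dots,|E|\}$. For Theorem~\ref{thm:dm} it consists of
$1,1+\epsilon,(1+\epsilon)^2,\dots$, up to the first power that is at least $T$, with
$\epsilon=10^{-4}$. For $t\in\mathcal T$, the variable $x_{v,t}$ indicates that $C_v$
rounds up to $t$, and $z_{e,t}$ indicates that $e$ is complete by time $t$.
\begin{alignat}{3}
\text{\bf minimize:}&\quad&\sum_v\sum_t w_v\cdot t\cdot x_{v,t}&&&
  \tag{{\bf LP-DM}}\label{lp:dm}\\
\text{\bf subject to:}&&\sum_t x_{v,t}&=1&\quad&\forall~v\notag\\
&&x_{v,t}&=0&&\forall~v,~t<\max\{\ell_v,r_v\}\label{early}\\
&&\sum_{s\leq t}x_{v,s}&\leq z_{e,t}&&\forall~v,~e\in\delta(v),~t\label{link}\\
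&&\sum_{e\in\delta(v)}p_e\cdot z_{e,t}&\leq t&&\forall~v,t\label{load}\\
&&x,z&\geq0\notag
\end{alignat}
The optimum $OPT_{LP}$ is at most $OPT$ for the first grid and at most
$(1+\epsilon)\cdot OPT$ for the second.

Fix an optimal solution. For $\alpha\in(0,1]$, let $\tau_v(\alpha)$ be the least
$t\in\mathcal T$ with $\sum_{s\leq t}x_{v,s}\geq\alpha$. For $e=uv$, let
$\tau_e(\alpha)=\min\{\tau_u(\alpha),\tau_v(\alpha)\}$. We omit the argument when
$\alpha$ is fixed. By \eqref{early}, $\tau_v\geq\ell_v$ and $\tau_e\geq r_e$. Define
\[F(\alpha)=\sum_v w_v\cdot\tau_v(\alpha)\qquad\text{and}\qquad
L=\sum_v w_v\cdot\ell_v.\]
Since $\tau_v(\alpha)=t$ on an interval of length $x_{v,t}$, we have
\begin{equation}\label{integral}
\int_0^1F(\alpha)\,d\alpha=OPT_{LP}\qquad\text{and}\qquad
F(\alpha)\geq L\quad\forall~\alpha.
\end{equation}

\begin{lemma}\label{lem:prefix}
For every vertex $u$ and every real $s\geq0$, the edges $g\in\delta(u)$ with
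$\tau_g(\alpha)\leq s$ have total length at most $s/\alpha$.
\end{lemma}
\begin{proof}
If there is such an edge, let $t$ be the largest grid point that is at most $s$. By
\eqref{link}, each such edge has $z_{g,t}\geq\alpha$. Now apply \eqref{load}. \qed
\end{proof}

Call the positive partial sums $\sum_{s\leq t}x_{v,s}$ \emph{breakpoints}. Our
algorithms try every breakpoint as $\alpha$ and return the best schedule found, whose
cost we denote by $ALG$. Raising $\alpha$ to the nearest breakpoint does not change
$F(\alpha)$, and the coefficients in all of our upper bounds on $ALG$ are
nonincreasing in $\alpha$. Those bounds therefore hold for \emph{every}
$\alpha\in(0,1]$.

\subsection{Unit Lengths}

\begin{proof}[of Theorem \ref{thm:unit}]
For a given $\alpha$, color the edges by first-fit in nondecreasing order of
$\tau_e$. Consider a vertex $v$ and an edge $e=uv$. At most $\ell_v-1$ edges at $v$
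precede $e$. By Lemma~\ref{lem:prefix}, at most $\tau_e/\alpha\leq\tau_v/\alpha$
edges at $u$ do. So $C_v\leq\ell_v+\tau_v/\alpha$, and
$ALG\leq L+F(\alpha)/\alpha$.

Let $a=\sqrt2-1$, which satisfies $(1-a^2)/2=a$. In \eqref{integral}, use
$F(\alpha)\geq L$ on $(0,a]$ and $F(\alpha)\geq\alpha\cdot(ALG-L)$ on $(a,1]$. Then
\[OPT\geq a\cdot L+\frac{1-a^2}2\cdot(ALG-L)=a\cdot ALG,\]
and $1/a=1+\sqrt2$. \qed
\end{proof}

\subsection{Scheduling with Idle Clocks}

Let $I_u(t)$ be the total time in $[0,t]$ during which $u$ processes no edge. The
following rule takes a threshold $W_e\geq0$ for each edge.

\begin{algorithm}[H]
\caption{IdleClocks($G,W$)}\label{alg:clock}
\begin{algorithmic}
\For{time $t$ increasing from $0$}
\While{some unstarted $e=uv$ has $u,v$ free and $I_u(t),I_v(t)\geq W_e$}
\State start one such edge at time $t$
\EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

An edge can start only when another edge completes or when a clock first reaches the
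threshold of an incident edge. There are $O(|E|)$ such events, so the rule runs in
polynomial time. Also $S_e\geq W_e$, so release times are respected if
$W_e\geq r_e$ for all $e$.

\begin{lemma}\label{lem:joint}
For $e=uv$, the total time before $S_e$ during which $u$ and $v$ are both idle is at
most $W_e$.
\end{lemma}
\begin{proof}
Once they have been idle together for time $W_e$, both clocks are at least $W_e$.
From then on, the rule never leaves both idle while $e$ is unstarted. \qed
\end{proof}

\begin{lemma}\label{lem:clock}
Let $e=uv$ and $\theta=W_e+\ell_v$. Then
$C_e\leq\theta+\sum_{g\in\delta(u):W_g<\theta}p_g$.
\end{lemma}
\begin{proof}
Before $S_e$, vertex $v$ is busy for at most $\ell_v-p_e$ time. By
Lemma~\ref{lem:joint}, $I_u(S_e)\leq W_e+\ell_v-p_e<\theta$. Every edge
$g\in\delta(u)$ that starts by time $S_e$, including $e$, has
$W_g\leq I_u(S_e)<\theta$. Finally, $C_e$ equals $I_u(S_e)$ plus the total length of
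these edges. \qed
\end{proof}

We apply this to two choices of thresholds.

\begin{lemma}\label{lem:linear}
For $\beta>0$, the thresholds $W_e=\beta\cdot\tau_e/\alpha$ give a schedule of cost
at most
\[\frac{1+\beta}\alpha\cdot F(\alpha)+\Big(1+\frac1\beta\Big)\cdot L.\]
\end{lemma}
\begin{proof}
Take $e=uv$ and $\theta$ as in Lemma~\ref{lem:clock}. An edge with $W_g<\theta$ has
$\tau_g<\alpha\theta/\beta$. By Lemma~\ref{lem:prefix}, such edges at $u$ have total
length at most $\theta/\beta$. Hence
\[C_e\leq\Big(1+\frac1\beta\Big)\cdot\theta\leq
\Big(1+\frac1\beta\Big)\cdot\Big(\frac{\beta\cdot\tau_v}\alpha+\ell_v\Big).\]
This holds for all $e\in\delta(v)$, so it bounds $C_v$. Multiply by $w_v$ and sum.
\qed
\end{proof}

For $c>1$ and $h>0$, let $\sigma(t)$ be the least number of the form $h\cdot c^j$,
$j\in\mathbb Z$, that is at least $t$.

\begin{lemma}\label{lem:step}
For a rational constant $c>1$, we can find $h$ in polynomial time such that the
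thresholds $W_e=\sigma(\tau_e)/(c-1)$ give a schedule of cost at most
\[\frac{\alpha+c-1}{\alpha\cdot\ln c}\cdot F(\alpha)+L.\]
\end{lemma}
\begin{proof}
Take $e=uv$ and $\theta$ as in Lemma~\ref{lem:clock}, and let $s=\sigma(\tau_v)$.
Since $\ell_v\leq\tau_v\leq s$,
\[\theta\leq\frac s{c-1}+\ell_v\leq\frac{c\cdot s}{c-1}.\]
So $W_g<\theta$ implies $\sigma(\tau_g)<c\cdot s$, and hence $\tau_g\leq s$. By
Lemmas~\ref{lem:prefix} and~\ref{lem:clock},
\begin{equation}\label{stepbound}
C_v\leq\Big(\frac1{c-1}+\frac1\alpha\Big)\cdot\sigma(\tau_v)+\ell_v.
\end{equation}

If $\log_c h$ is uniform on $[0,1)$, then so is $\log_c(\sigma(t)/t)$ for any $t>0$.
This gives $\Ex[\sigma(t)]=\frac{c-1}{\ln c}\cdot t$. Thus some $h$ has
$\sum_v w_v\cdot\sigma(\tau_v)\leq\frac{c-1}{\ln c}\cdot F(\alpha)$, and
\eqref{stepbound} gives the claimed cost.

To find such an $h$, note that we can lower $h$ without increasing
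$\sum_v w_v\cdot\sigma(\tau_v)$ until some $\tau_v$ has the form $h\cdot c^j$. So it
suffices to try $h=\tau_v$ for each $v$. \qed
\end{proof}

\subsection{Combining the Schedules}

\begin{proof}[of Theorem \ref{thm:dm}]
Suppose first that there are no release times. For each breakpoint, compute the
schedules of Lemma~\ref{lem:linear} with $\beta=0.725$ and of Lemma~\ref{lem:step}
with $c=9/4$. Together with \eqref{integral}, they show that every
$\alpha\in(0,1]$ has
\[F(\alpha)\geq\max\left\{L,~~\frac{\alpha\ln c}{\alpha+c-1}\,(ALG-L),~~
\frac\alpha{1+\beta}\,ALG-\frac\alpha\beta\,L\right\}.\]
Integrate the first bound over $(0,0.41]$, the second over $(0.41,0.72]$ and the
third over $(0.72,1]$. We have $\int_{0.72}^1\alpha\,d\alpha=0.2408$ and
\[J:=\int_{0.41}^{0.72}\frac{\alpha\ln c}{\alpha+c-1}\,d\alpha
=\ln\frac94\cdot\Big(0.31-\frac54\ln\frac{197}{166}\Big)\in(0.07783,\,0.07784).\]
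Therefore
\[OPT_{LP}\geq\Big(J+\frac{0.2408}{1.725}\Big)\cdot ALG
+\Big(0.41-J-\frac{0.2408}{0.725}\Big)\cdot L.\]
The coefficient of $L$ is positive because $0.2408/0.725<0.33214$. The coefficient of
$ALG$ exceeds $0.07783+0.13959=0.21742$. Hence
$ALG\leq\frac{1.0001}{0.21742}\cdot OPT\leq4.6\cdot OPT$.

With release times, use $\beta=\alpha$ and $c=2$ instead. Both choices give
$W_e\geq\tau_e\geq r_e$, so the schedules are feasible. The bounds become
\[F(\alpha)\geq\max\left\{L,~~\frac{\alpha\ln2}{1+\alpha}\,(ALG-L),~~
\frac\alpha{1+\alpha}\,ALG-L\right\}.\]
Integrate them over $(0,\frac25]$, $(\frac25,\frac23]$ and $(\frac23,1]$,
respectively. With
$J'=\ln2\cdot(\frac4{15}-\ln\frac{25}{21})\in(0.0639,\,0.0640)$, we get
\[OPT_{LP}\geq\Big(J'+\frac13-\ln\frac65\Big)\cdot ALG
+\Big(\frac25-J'-\frac13\Big)\cdot L\geq0.2149\cdot ALG.\]
Hence $ALG\leq\frac{1.0001}{0.2149}\cdot OPT\leq4.66\cdot OPT$. \qed
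\end{proof}

\section{Biprocessor Jobs of Arbitrary Length}\label{sec:bps}

Fix a small rational $\eta>0$. Let $t_0=0$ and $t_i=\eta\cdot(1+\eta)^{i-1}$ for
$i\geq1$, up to the first value that is at least $\max_e r_e+\sum_e p_e$. The variable
$x_{e,i}$ is the fraction of $e$ processed in $(t_{i-1},t_i]$.
\begin{alignat}{3}
\text{\bf minimize:}&\quad&\sum_e\sum_i w_e\cdot t_i\cdot x_{e,i}&&&
  \tag{{\bf LP-BS}}\label{lp:bs}\\
\text{\bf subject to:}&&\sum_i x_{e,i}&=1&\quad&\forall~e\notag\\
&&x_{e,i}&=0&&\forall~e,i\text{ with }t_i<r_e\notag\\
&&\sum_{e\in\delta(v)}p_e\sum_{j\leq i}x_{e,j}&\leq t_i&&\forall~v,i\label{bsload}\\
&&x&\geq0\notag
\end{alignat}
An optimal schedule, with completion times $C^*_e\geq1$, gives a feasible solution.
Every $s\in(t_{i-1},t_i]$ has $t_i\leq(1+\eta)\cdot s+\eta$, and the average time at
which $e$ is processed is $C_e^*-p_e/2$. It follows that
\begin{equation}\label{bsvalue}
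OPT_{LP}\leq(1+2\eta)\cdot OPT-\frac12\sum_e w_e\cdot p_e.
\end{equation}

Let $\beta>1$. The algorithm solves \eqref{lp:bs} and sets $W_e=\beta\cdot t_i$ with
probability $x_{e,i}$, independently for each edge. It then runs
Algorithm~\ref{alg:clock}. Since $W_e\geq r_e$, the schedule is feasible.

\subsection{Analysis}

Let $\Phi_g(\theta)=\Prb[W_g\leq\theta]$. By \eqref{bsload}, for every vertex $u$ and
every $\theta\geq0$,
\begin{equation}\label{intensity}
\sum_{g\in\delta(u)}p_g\cdot\Phi_g(\theta)\leq\theta/\beta.
\end{equation}

\begin{lemma}\label{lem:fixed}
Every edge $e$ has $\Ex[S_e]\leq\frac{\beta+1}{\beta-1}\cdot\Ex[W_e]$.
\end{lemma}
\begin{proof}
Let $e=uv$ and condition on $W_e=W$. Partition the edges adjacent to $e$ into
$E_u=\delta(u)\setminus\delta(v)$, $E_v=\delta(v)\setminus\delta(u)$, and the set
$E_0$ of other edges joining $u$ and $v$. For a set $X$ of edges, let
$A(X,\theta)=\sum_{g\in X:W_g\leq\theta}p_g$. On pairs of nonnegative numbers, define
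\[\Psi(a',b')=\big(A(E_u,W+b'),~A(E_v,W+a')\big).\]
This map is monotone and takes finitely many values, so iterating it from $(0,0)$
reaches its least fixed point $(a,b)$. Let $d=A(E_0,W+b)$.

\emph{Bounding the starting time.}
We claim that every $g\in E_u\cup E_0$ that starts before $e$ has $W_g\leq W+b$, and
that every $g\in E_v$ that starts before $e$ has $W_g\leq W+a$. We use induction on
the starting times. Suppose $g\in E_u\cup E_0$ starts at time $t<S_e$. Whenever $u$
is idle before $t$, vertex $v$ is either idle or processing an edge of $E_v$. The
first case accounts for at most $W$ time by Lemma~\ref{lem:joint}. The second accounts
for at most $A(E_v,W+a)=b$ time by induction. So $W_g\leq I_u(t)\leq W+b$. The case
$g\in E_v$ is symmetric.

By the claim and Lemma~\ref{lem:joint},
\begin{equation}\label{start}
S_e\leq W+a+b+d.
\end{equation}

\emph{Bounding the fixed point.}
For $g\in E_u\cup E_0$, let $(a^g,b^g)$ be the least fixed point of the map obtained
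by deleting $g$. It is independent of $W_g$. Deleting $g$ can only decrease the map,
so $(a^g,b^g)\leq(a,b)$. If $W_g>W+b^g$, then $(a^g,b^g)$ is also a fixed point of
$\Psi$. In that case it equals $(a,b)$, and so $W_g>W+b$. Therefore
\[\Prb[W_g\leq W+b]\leq\Prb[W_g\leq W+b^g]=\Ex[\Phi_g(W+b^g)]\leq\Ex[\Phi_g(W+b)].\]
Multiply by $p_g$, sum over $g\in E_u\cup E_0$, and apply \eqref{intensity} inside
the expectation. This gives $\Ex[a+d]\leq(W+\Ex[b])/\beta$. The same argument for
$E_v$ gives $\Ex[b]\leq(W+\Ex[a])/\beta$.

Adding the two inequalities shows $\Ex[a+b+d]\leq2W/(\beta-1)$. By \eqref{start}, the
conditional expectation of $S_e$ is at most $\frac{\beta+1}{\beta-1}\cdot W$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{thm:bps}]
Let $\rho=\beta(\beta+1)/(\beta-1)$, which is more than 2. By Lemma~\ref{lem:fixed}
and \eqref{bsvalue}, the expected cost is at most
\[\rho\cdot OPT_{LP}+\sum_e w_e\cdot p_e\leq\rho\cdot(1+2\eta)\cdot OPT.\]
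At $\beta=1+\sqrt2$ we have $\rho=3+2\sqrt2$. It remains to take a rational $\beta$
close enough to this value and a small enough $\eta$. \qed
\end{proof}

\section{Conclusion}

We do not know that any of these ratios is tight, and the exact approximability of
all four problems remains open. Algorithm~\ref{alg:inter} leaves some capacity
unused: an edge that is sampled twice frees its endpoints in the later matching, but
greedy edges never take that place. We ask whether using such places yields a
$3/2$-approximation for \msec. For unweighted bipartite graphs, the ratio $\sqrt2$ of
\cite{GM} is still better than ours. For \dm and open shops, the gap between
Theorems~\ref{thm:unit} and~\ref{thm:dm} comes from the idle time we insert to
prevent blocking. A natural next target is a ratio below 4 for arbitrary lengths.

\end{document}
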